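\documentclass[11pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage[top=3.0cm, bottom=3.0cm, left=3.0cm, right=3.0cm]{geometry}

\theoremstyle{plain}
\newtheorem{theoreme}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Var{\mathrm{Var}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\Sym{\operatorname{Sym}}
\def\Hom{\operatorname{Hom}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\sst{\mathrm{ss}}
\def\us{\mathrm{us}}
\def\L{\mathbb{L}}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\git{/\!/}

\title[Reductive quotients and integral identity]{Reductive quotients and a criterion for the motivic integral identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

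\begin{document}

\begin{abstract}
We extend the integral identity of Kontsevich and Soibelman, for regular and for formal functions, from the multiplicative group to all reductive groups. We prove that it holds along a smooth closed invariant subvariety, for all equivariant classes, if and only if the conormal bundle is unstable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix a field $k$ of characteristic zero. To a function $f$ on a smooth $k$-variety, Denef and Loeser \cite{DL} attach its motivic nearby cycles $\mathscr S_f$, whose value $\mathscr S_{f,x}$ at a point $x$ is the motivic Milnor fiber. Let $V=V_1\oplus V_2\oplus V_3$ be a vector space with $\dim V_i=d_i$. Let $f$ be a function on $V$ with $f(0)=0$, and put $\tilde f=f|_{V_3}$. The \emph{integral identity} is the equality
\begin{equation}\label{KS}
\int_{V_1}\mathscr S_f=\L^{d_1}\mathscr S_{\tilde f,0}
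\end{equation}
in the localized monodromic Grothendieck ring $\mathscr M_k^{\hat\mu}$. Kontsevich and Soibelman \cite[Section 4.4]{KS} conjectured it for functions invariant under the action of $\Gm$ with weights $1,-1,0$ on the three summands. For polynomials this is the main theorem of L\^e and Nguyen \cite{LN}.

In this article we replace $\Gm$ by an arbitrary reductive $k$-group $G$, not necessarily connected or split, and we determine the smooth domains of integration on which the identity holds. We use the nearby cycle morphism $\Psi_f\colon K_0(\Var_X)\to\mathscr M_X^{\hat\mu}$ of Bittner \cite{Bi} and Guibert--Loeser--Merle \cite{GLM}, which sends $[X]$ to $\mathscr S_f$ when $X$ is smooth. If $G$ acts on $X$, an \emph{equivariant class} is an integral combination of classes of $G$-equivariant morphisms $U\to X$.

\subsection{}
The proof in \cite{LN} passes through the quotient of $V$ by $\Gm$. Our first step is to show that quotient maps commute with nearby cycles, although they are rarely proper.

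\begin{theoreme}[Theorem \ref{quotient}]\label{T1}
Let $\pi\colon X\to Y$ be a good quotient by $G$, and let $f$ be a function on $Y$. Then $\pi_!\Psi_{f\circ\pi}(a)=\Psi_f(\pi_!a)$ for every equivariant class $a$ on $X$.
\end{theoreme}

The analogue for constructible sheaves is due to Kinjo \cite{Kin}, after Davison and Meinhardt \cite{DM} in the case of quivers. Our proof is different, and uses the stratification of the unstable locus due to Kempf, Hesselink and Kirwan.

\subsection{}\label{sec1.3}
Let $h\colon C\to X$ be an equivariant morphism of smooth affine $G$-varieties over $k$, and let $\pi\colon C\to C\git G$ be the quotient. We keep the names $h$ and $\pi$ after taking the product with an affine space $\A^r$ on which $G$ acts trivially. This factor plays the role of $V_3$. We say that \emph{the integral identity holds along $h$} if
\begin{equation}\label{II}
\pi_!h^*\Psi_f(a)=\Psi_{\tilde f}(\pi_!h^*a)\quad\text{in }\mathscr M^{\hat\mu}_{(C\git G)\times\A^r}
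\end{equation}
for every $r\geq0$, every invariant function $f$ on $X\times\A^r$ and every equivariant class $a$ on $X\times\A^r$. Here $\tilde f$ is defined by $f\circ h=\tilde f\circ\pi$. The \emph{conormal cone} of $h$ is
$$\Lambda_h:=\{(c,\xi)\in h^*T^*X\mid \xi\circ dh_c=0\}.$$
For a closed immersion it is the conormal bundle. We call $\Lambda_h$ \emph{unstable} if every invariant function on $h^*T^*X$ which is homogeneous of positive degree along the fibers vanishes on $\Lambda_h$. Equivalently, the closure of every geometric orbit in $\Lambda_h$ meets the zero section. The following criterion is our main result.

\begin{theoreme}[Theorems \ref{sufficient} and \ref{necessary}]\label{T2}
If $\Lambda_h$ is unstable, then the integral identity holds along $h$. Conversely, if $h$ is a closed immersion and the integral identity holds along $h$, then $\Lambda_h$ is unstable.
\end{theoreme}

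For the trivial group, the first assertion is smooth base change. For $h=\mathrm{id}$ it is a case of Theorem \ref{T1}. For $G=\Gm$ and $C$ the attracting locus of $X$, it is the compatibility of nearby cycles with hyperbolic localization. We deduce it from a formula which needs no hypothesis on $\Lambda_h$: the difference of the two sides of \eqref{II} is an integral over the semistable locus of $\P(\Lambda_h)$ (Theorem \ref{defect}). The first assertion fails for every nonreductive linear algebraic group (Remark \ref{nonreductive}).

\subsection{}
For linear actions we obtain the identity \eqref{KS} itself, under a weaker hypothesis.

\begin{theoreme}[Theorem \ref{linear}]\label{T3}
Let $G$ act linearly on $V_1$ and $V_2$, and trivially on $V_3$. Assume that
\begin{equation}\label{hyp}
k[V_1\oplus V_2^*]^G=k.
\end{equation}
Then \eqref{KS} holds for every $G$-invariant polynomial or formal power series $f$ on $V$ with $f(0)=0$.
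\end{theoreme}

Condition \eqref{hyp} holds for $\Gm$ acting with positive weights on $V_1$ and negative weights on $V_2$. It also holds whenever $G$ has a dense orbit in $V_1\oplus V_2^*$. When $k[V_1]^G=k$, Theorem \ref{T2} shows that \eqref{hyp} is exactly the condition for the integral identity to hold along $V_1\subseteq V_1\oplus V_2$.

Let us compare this with earlier work. L\^e \cite{Le} proved the conjecture over algebraically closed fields, in a further localization of $\mathscr M_k^{\hat\mu}$. Nicaise and Payne \cite{NP} allowed arbitrary positive and negative weights and did not invert $\L$, assuming that $k$ contains all roots of unity. After \cite{LN}, Nguyen \cite{Ng} settled the case of formal functions. Bu \cite{Bu} proved the identity for arbitrary $\Gm$-actions on smooth varieties and globalized it to $(-1)$-shifted symplectic stacks. For sheaves the identity is a theorem of Richarz \cite{Ri}, based on Braden's hyperbolic localization. Pham \cite{Ph1}, \cite{Ph2}, following work of Ivorra, proved it for motivic sheaves, and Zhang \cite[Section 5.9]{Zh} gave a categorical version on jet spaces.

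All these results integrate over an attracting set of a one-parameter group which fixes $f$. Theorem \ref{T3} needs no such group. In Section \ref{example} we apply it to a polynomial which is not fixed by any nontrivial linear $\Gm$-action with weights $\geq0$ on $V_1$, $\leq0$ on $V_2$ and $0$ on $V_3$.

Our results have two limitations. The proof divides by a power of $\L$, and we do not know whether Theorem \ref{T3} holds before $\L$ is inverted. Also, the converse in Theorem \ref{T2} concerns all equivariant classes, and is false if one tests only the constant class (Remark \ref{classes}).

\section{Some results on motivic nearby cycles}

\subsection{Grothendieck rings}
To treat formal functions we need bases more general than varieties. By a \emph{scheme} we mean a separated noetherian excellent $k$-scheme. An \emph{$S$-variety} is a separated $S$-scheme of finite type.

The ring $\mathscr M_S^{\hat\mu}$ is defined as in \cite{GLM}. One starts from the $S$-varieties with a good action of some $\mu_n$ over $S$, and imposes the scissor relations. One then identifies the classes of any two liftings to $Z\times\A^r$, affine on the fibers, of the same action on $Z$. Finally one inverts $\L=[\A^1_S]$. The ring used in \cite{LN} is a quotient of this one, and all our statements hold there too.

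A morphism $g\colon T\to S$ induces a pullback $g^*$ and, if it is of finite type, a direct image $g_!$, also written $\int_{T/S}$. Restrictions of integrands to subsets are left implicit.

\begin{lemma}\label{pointwise}
An element of $\mathscr M_S^{\hat\mu}$ is zero if its pullback to every point of $S$ is zero.
\end{lemma}

\begin{proof}
The vanishing at a generic point involves finitely many varieties and relations. These spread out to an open subset of $S_{\mathrm{red}}$, and we conclude by noetherian induction.
\end{proof}

\begin{lemma}\label{torus}
Let $\kappa\supseteq k$ be a field, $u\in\kappa^\times$, $n\geq1$, $N_1,\dots,N_r\in\mathbb Z$ and $m=\gcd(n,N_1,\dots,N_r)$. Then
$$\big[\{(z,y)\in\Gm^{1+r}\mid uz^ny_1^{N_1}\cdots y_r^{N_r}=1\}\big]=(\L-1)^r\big[\{z\in\Gm\mid uz^m=1\}\big]$$
in $\mathscr M_\kappa^{\hat\mu}$, where $\mu_n$ and $\mu_m$ act by multiplication on $z$.
\end{lemma}

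\begin{proof}
The character $z^{n/m}\prod y_i^{N_i/m}$ is primitive. Complete it to a basis of the character lattice. In the new coordinates the first variety is the product of the second with $r$ copies of $\Gm$. On each copy $\mu_n$ acts through a character, so its class is $\L-1$.
\end{proof}

\subsection{The nearby cycle morphism}
We denote a function and its pullbacks by the same letter. Let $W$ be a regular scheme with a function $f$, and let $D=\bigcup_{i\in J}E_i$ be a strict normal crossings divisor containing $f^{-1}(0)$. Let $N_i\geq0$ be the order of $f$ along $E_i$, and put $E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i$.

Suppose that $I\neq\emptyset$ and that $N_i>0$ for all $i\in I$, and put $m_I=\gcd(N_i)_{i\in I}$. Near a point of $E_I^\circ$ we have $f=u\prod_{i\in I}y_i^{N_i}$, with $u$ a unit and $y_i$ an equation of $E_i$. The equations $uz^{m_I}=1$ glue to the usual $\mu_{m_I}$-covering $\widetilde E_I^\circ$ of $E_I^\circ$. Summing over these subsets $I$, we put
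\begin{equation}\label{snc}
\mathscr S_{W,D}:=\sum_I(1-\L)^{|I|-1}[\widetilde E_I^\circ]\in\mathscr M_W^{\hat\mu}.
\end{equation}

\begin{proposition}\label{Psi}
Let $X$ be a scheme with a function $f$. There is a unique additive map $\Psi_f\colon K_0(\Var_X)\to\mathscr M_X^{\hat\mu}$ which kills the varieties lying over $f^{-1}(0)$ and satisfies $\Psi_f([W\setminus D])=\rho_!\mathscr S_{W,D}$ whenever $\rho\colon W\to X$ is proper and $(W,D)$ is as above. It is $\mathbb Z[\L]$-linear and has the following properties.
\begin{itemize}
\item[(P1)] It commutes with direct images under proper morphisms.
\item[(P2)] It commutes with pullbacks under regular morphisms, in particular smooth ones.
\item[(P3)] If $Z\to T$ is a morphism of $k$-varieties and $t$ is the coordinate of $\A^1$, then
$$\Psi_t([Z\times\A^1\to T\times\A^1])=[Z\times\{0\}\to T\times\A^1].$$
\end{itemize}
\end{proposition}

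\begin{proof}
Uniqueness follows from Nagata compactification and resolution of singularities. For varieties over a field, existence is \cite[Proposition 3.8 and Theorem 3.9]{GLM}. We reduce the general case to that one.

Let $W$ be regular and let $D\supseteq f^{-1}(0)$ be closed and nowhere dense. Temkin \cite{Te} constructs a resolution of the pair $(W,D)$ which is functorial for regular morphisms. Let $\mathscr S'_{W,D}$ be the direct image of the class \eqref{snc} of this resolution. It commutes with regular pullbacks.

Assume that $D$ has normal crossings. Let $Z\subseteq W$ be a regular, nowhere dense closed subscheme having normal crossings with $D$, and let $\beta\colon W'\to W$ be its blowup. Let $Z'$ be the union of the components of $Z$ not contained in $D$. We claim that
\begin{equation}\label{blowup}
\mathscr S'_{W,D}=\beta_!\mathscr S'_{W',\beta^{-1}(D\cup Z)}+\mathscr S'_{Z',Z'\cap D},
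\end{equation}
and that $\mathscr S'_{W,D}=\mathscr S_{W,D}$ if $D$ is strict. Both claims hold for varieties, where $\mathscr S'_{W,D}=\Psi_f([W\setminus D])$.

In general it suffices to check them at a point $w$ with $f(w)=0$. Completion is a regular morphism, so we may assume that $W=\Spec\kappa[[y_1,\dots,y_d]]$ and that $w$ is its maximal ideal $\mathfrak m$. It is then enough to choose the coordinates so that $(D,Z,f)$ is pulled back from $\A^d_\kappa$. Over a finite Galois extension of $\kappa$, there is a linear section of $\mathfrak m\to\mathfrak m/\mathfrak m^2$ which sends the conormal spaces of $Z$ and of the branches of $D$ into the corresponding ideals. The average of its conjugates has the same property. It gives coordinates over $\kappa$ in which $D$ and $Z$ coincide with their tangent cones. Then $f=uf_0$, where $f_0$ is homogeneous of degree $n>0$ and $u\in1+\mathfrak m$. Multiplying all coordinates by $u^{1/n}$ removes $u$, and the claims follow.

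Now let $U$ be a regular $X$-variety. Write $U\setminus f^{-1}(0)=W\setminus D$ as in the statement, and define $\Psi_f([U]):=\rho_!\mathscr S_{W,D}$. Any two choices of $W$ are dominated by a third which is a blowup of both, with centers in the boundaries. By weak factorization \cite[Section 1.2]{AT}, such a blowup factors, over its target, into blowups and blowdowns whose centers are regular, lie in the boundary and have normal crossings with it. So \eqref{blowup} shows that the definition is independent of $W$.

By embedded resolution \cite{Te}, formula \eqref{blowup} also gives the scissor relation for a regular closed subscheme of $U$. Regular varieties and these relations present $K_0(\Var_X)$, so $\Psi_f$ exists. Properties (P1)--(P3) are read off from \eqref{snc}. Applying (P1) and (P2) to $\P^1_X\to X$ gives $\Psi_f(\L a)=\L\Psi_f(a)$.
\end{proof}

For a regular scheme $X$ we write $\mathscr S_f:=\Psi_f([X])$.

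\section{Nearby cycles and good quotients}

\subsection{Integration over attracting sets}
Let $\Gm$ act linearly on a vector space $V$, and let $\P(V)$ be the space of lines in $V$. For a subset $Z$ of the fixed locus of $\P(V)$, let $Z^+$ be the set of points $x$ with $\lim_{t\to0}t\cdot x\in Z$. The next lemma is a form of hyperbolic localization for nearby cycles (cf.\ \cite{Ri}, \cite{Bu}). We include a proof in the generality that we need.

\begin{lemma}\label{attracting}
Let $Z$ be open in the fixed locus of $\P(V)$, and let $S$ be a scheme with trivial action and a function $f$. Let $U$ be a $\Gm$-equivariant variety over $\P(V)\times S$ whose image does not meet $Z^+\times S$. Then
$$\int_{Z^+\times S/S}\Psi_f([U])=0.$$
\end{lemma}

\begin{proof}
We may assume that $S$ is affine. By noetherian induction we may replace $U$ by a nonempty invariant open subset of $U_{\mathrm{red}}$. So we assume that $U$ is integral and regular. If $f$ vanishes on $U$ there is nothing to prove, and otherwise we may assume that $f$ is invertible on $U$. We may also assume that $U$ is affine: apply Sumihiro's theorem \cite{Su} on invariant affine open subsets to the fiber of $U\to S$ through the generic point, and spread out.

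Embed $U$ equivariantly in $V'\times S$ for some representation $V'$. Take its closure in $\P(V'\oplus k)\times\P(V)\times S$ and resolve functorially. We get a proper equivariant morphism $\rho\colon W\to\P(V)\times S$, where $W$ is regular and $D=W\setminus U$ is a strict normal crossings divisor with invariant components. The centers of the resolution are invariant, so $W$ embeds equivariantly in a projective space over $S$. Hence $W$ is covered by invariant affine open subsets, and the limit map $W\to W^{\Gm}$ is a morphism on each piece of a finite locally closed partition.

The map $\rho$ commutes with limits. By Lemma \ref{pointwise} it is therefore enough to prove that
\begin{equation}\label{fiber}
\int_{A}\mathscr S_{W,D}=0\quad\text{in }\mathscr M_\kappa^{\hat\mu},
\end{equation}
where $A$ is the fiber of the limit map over a point $w\in W^{\Gm}$ with $\rho(w)\in Z\times S$, and $\kappa$ is the residue field of $w$.

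Take the graded ring of an invariant affine neighborhood of $w$, and localize its part of degree $0$ at $w$. We obtain a graded ring $R$ whose unique maximal homogeneous ideal $\mathfrak p$ is the ideal of $w$. The points of $\Spec R$ having a limit in $\Spec R$ are the zeros of $R_{<0}$, and $A$ is the zero set of $R_{<0}$ and $\mathfrak p\cap R_0$. By the graded Nakayama lemma, $\mathfrak p$ is generated by homogeneous regular parameters $y_1,\dots,y_d$, of degrees $b_1,\dots,b_d$, such that $D$ has equation $\prod_{i\in I}y_i=0$ for some $I$. Moreover
$$f=u\prod_{i=1}^dy_i^{N_i},\qquad u\in R_0^\times,\qquad \sum_{i=1}^dN_ib_i=0,$$
with $N_i=0$ for $i\notin I$. The quotient of $R$ by some of the $y_i$ is $\mathfrak p$-adically separated, and its associated graded ring is the polynomial ring over $\kappa$ in the remaining ones. Comparing degrees, we see that $R_{<0}$ generates the ideal $(y_i\mid b_i<0)$, and that
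$$A=\Spec\kappa[y_i\mid b_i>0].$$
In particular, $u$ is constant on $A$.

Every fixed point of $\Spec R$ specializes to $w$. It lies over $Z$, because $Z$ is open in the fixed locus. So the zero set of $(y_i\mid b_i<0)$ lies over $Z^+$, and by hypothesis it is contained in $D$. Hence there is an index $j\in I$ with $b_j<0$.

For $K\subseteq\{i\mid b_i>0\}$, let $A_K\subseteq A$ be the torus on which exactly the coordinates indexed by $K$ are nonzero. It lies in $E^\circ_{I\setminus K}$, and $j\in I\setminus K$. Its contribution to \eqref{fiber} is zero unless $N_i>0$ for all $i\in I\setminus K$. In that case Lemma \ref{torus} shows that the contribution is
$$(1-\L)^{|I\setminus K|-1}(\L-1)^{|K|}\big[\{u(w)z^m=1\}\big],\qquad m=\gcd(N_1,\dots,N_d).$$
If $N_j=0$, all contributions vanish. If $N_j>0$, the relation $\sum N_ib_i=0$ gives an index $l$ with $N_l>0$ and $b_l>0$. The contributions of $K$ and $K\cup\{l\}$ then cancel for every $K$ not containing $l$. This proves \eqref{fiber}.
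\end{proof}

\subsection{Integration over the unstable locus}
Let $G$ be connected and reductive, and let $V$ be a representation of $G$. Let $\P(V)^{\us}$ be the zero set of the homogeneous invariants of positive degree. We recall its structure from \cite{Ke}, \cite{He} and \cite[Sections 12--13]{Kir}.

Fix a norm on the cocharacters of $G$ which is invariant under conjugation and under the Galois group. Over $\bar k$, each unstable point has a class of optimal rational cocharacters, normalized so that the lowest weight occurring in the point is $1$. The members $\lambda$ of this class define the same parabolic subgroup $P_\lambda$, and each maximal torus of $P_\lambda$ contains exactly one of them. Finitely many classes occur up to conjugation. The set of points for which $\lambda$ is optimal has the form $Z^+$, where $Z$ is open in the fixed locus of $\lambda$. The maps $G\times^{P_\lambda}Z^+\to\P(V)$ are immersions, and their images partition $\P(V)^{\us}$.

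The optimal classes are parametrized by a finite union of flag varieties $G/P_\lambda$. The construction is Galois invariant, so it descends to $k$. We obtain a $k$-variety $F$ and a subvariety $\Sigma\subseteq F\times\P(V)$ such that:
\begin{itemize}
\item[(a)] the projection $\Sigma\to\P(V)^{\us}$ is a piecewise isomorphism;
\item[(b)] for every point of $F$, with residue field $\kappa$, the fiber of $\Sigma$ is $Z^+$ for a cocharacter of $G_\kappa$ and an open subset $Z$ of its fixed locus in $\P(V_\kappa)$.
\end{itemize}
For (b), the point defines a parabolic subgroup over $\kappa$. Choose a maximal torus of it over $\kappa$. The unique member of the class in this torus is defined over $\kappa$, and we take a positive integral multiple of it.

A \emph{good quotient} is an invariant affine morphism of finite type $\pi\colon X\to Y$ with $\mathcal O_Y=(\pi_*\mathcal O_X)^G$.

\begin{theorem}\label{quotient}
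Let $\pi\colon X\to Y$ be a good quotient by a reductive group $G$, and let $f$ be a function on $Y$. Then $\pi_!\Psi_f(a)=\Psi_f(\pi_!a)$ for every equivariant class $a$ on $X$.
\end{theorem}

\begin{proof}
By (P2) we may assume that $Y$ is affine. The morphism $X\git G^\circ\to Y$ is finite, so by (P1) we may assume that $G$ is connected. Choose an equivariant closed immersion $X\subseteq V\times Y$. Put $\P=\P(V\oplus k)$, with coordinates $[v:u]$, and let $\overline X$ be the closure of $X$ in $\P\times Y$.

The points of $X$ are semistable, since $u$ is invariant. A homogeneous invariant $\varphi\in k[V]^G$ of degree $n>0$ restricts on $X$ to a function $b\in\mathcal O(Y)$. Hence $\varphi(v)=bu^n$ on $\overline X$, and $\varphi$ vanishes on $\overline X\setminus X$. This shows that $\overline X\setminus X=\overline X\cap(\P^{\us}\times Y)$.

Let $a'$ be the direct image of $a$ on $\P\times Y$. By (P1) and (P2), the class $\Psi_f(a')$ is supported on $\overline X$ and restricts to $\Psi_f(a)$ on $X$. Applying (P1) to $\P\times Y\to Y$ gives
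$$\Psi_f(\pi_!a)=\pi_!\Psi_f(a)+\int_{\P^{\us}\times Y/Y}\Psi_f(a').$$
By (a), the last term is obtained by pulling back $\Psi_f(a')$ to $\Sigma\times Y$, pushing it forward to $F\times Y$, and then to $Y$. Take a point of $F$ with residue field $\kappa$. By (b), and by (P2) for the regular morphism $Y_\kappa\to Y$, the class on $F\times Y$ restricts over this point to
$$\int_{Z^+\times_\kappa Y_\kappa/Y_\kappa}\Psi_f(a'_\kappa).$$
The class $a'$ is a combination of equivariant varieties lying over the semistable locus, so this integral vanishes by Lemma \ref{attracting}. By Lemma \ref{pointwise}, the class on $F\times Y$ is zero.
\end{proof}

\section{The conormal criterion}

\subsection{Computation of the defect}\label{setting}
Let $p\colon M\to X$ be a smooth $G$-equivariant morphism of schemes, and let $\pi\colon M\to Y$ be a good quotient. Let $a$ be an equivariant class on $X$, and let $f$ be an invariant function on $X$. Its pullback to $M$ descends to a function on $Y$, again denoted by $f$. For an $M$-variety $Q$, with induced morphism $q\colon Q\to X$, we define the \emph{defect}
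$$\delta(Q):=\int_{Q/Y}q^*\Psi_f(a)-\Psi_f\Big(\int_{Q/Y}q^*a\Big)\in\mathscr M_Y^{\hat\mu}.$$
It extends to a $\mathbb Z[\L]$-linear map on $K_0(\Var_M)$.

Let $E$ be a $G$-vector bundle of rank $e$ on $M$, and let $s$ be an invariant section with zero scheme $C$. Put
$$\Lambda:=\{(c,\xi)\in E^*|_C\mid \xi\circ ds_c\text{ vanishes on }T_{M/X,c}\}.$$
Let $P=\Proj\Sym E$ be the bundle of lines in $E^*$. The section $s$ defines an invariant section of $\mathcal O_P(1)$, whose zero scheme is
$$H:=\{(x,[\xi])\in P\mid \xi(s(x))=0\}.$$
This is the incidence variety of the Cayley trick, or of the Radon transform (cf.\ \cite{Bry}). Let $P^{\sst}$ be the open set where some invariant section of some $\mathcal O_P(n)$, $n>0$, defined locally on $Y$, does not vanish. We write $H^{\sst}$ and $\P(\Lambda)^{\sst}$ for the intersections of $H$ and $\P(\Lambda)$ with $P^{\sst}$.

\begin{theorem}\label{defect}
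Let $q\colon H^{\sst}\to X$ be the natural morphism. Then
$$\delta(C)=\L^{1-e}\int_{\P(\Lambda)^{\sst}/Y}\big(q^*\Psi_f(a)-\Psi_f(q^*a)\big).$$
In particular, $\delta(C)=0$ if $\P(\Lambda)^{\sst}$ is empty.
\end{theorem}

\begin{proof}
Suppose that $Q$ is an equivariant $M$-variety with a good quotient which is proper over $Y$. Then Theorem \ref{quotient} and (P1) give
\begin{equation}\label{local}
\delta(Q)=\int_{Q/Y}\big(q^*\Psi_f(a)-\Psi_f(q^*a)\big).
\end{equation}
By (P2), the integrand vanishes on the open set where $Q\to X$ is smooth.

Formula \eqref{local} applies to $M$. It applies to $P^{\sst}$, whose good quotient is the proper $Y$-scheme $\Proj(\pi_*\Sym E)^G$. Hence it also applies to the closed invariant subscheme $H^{\sst}$. Since $M$ and $P^{\sst}$ are smooth over $X$, we have
$$\delta(M)=\delta(P^{\sst})=0.$$
This settles the case $e=0$, where $C=M$. Assume now that $e\geq1$.

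The section defining $H$ is invariant, so $P\setminus H\subseteq P^{\sst}$. The fiber of $P\setminus H$ over $x\in M$ is the set $\{\xi\mid\xi(s(x))=1\}$. It is empty if $x\in C$, and it is an affine space of dimension $e-1$ otherwise. Therefore
$$[P^{\sst}]-[H^{\sst}]=[P\setminus H]=\L^{e-1}\big([M]-[C]\big)$$
in $K_0(\Var_M)$. Applying $\delta$, we get $\L^{e-1}\delta(C)=\delta(H^{\sst})$.

In view of \eqref{local}, it remains to show that $H\to X$ is smooth outside $\P(\Lambda)$. Since $P\to X$ is smooth, it suffices that the relative differential of the equation $\xi(s(x))=0$ be nonzero there. If $s(x)\neq0$, it is nonzero along the fiber of $P\to M$, in which $H$ is a hyperplane. If $s(x)=0$, it is the pullback of the linear form $\xi\circ ds_x$ on $T_{M/X,x}$, which is nonzero exactly when $(x,\xi)\notin\Lambda$.
\end{proof}

\subsection{Sufficiency of the criterion}
We return to the morphism $h\colon C\to X$ of Section \ref{sec1.3}. We may assume that $C$ and $X$ have pure dimension. We use two consequences of reductivity: taking invariants is exact, and disjoint closed invariant subsets of an affine variety are separated by an invariant function.

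\begin{lemma}\label{graph}
Let $\Gamma\subseteq C\times X$ be the graph of $h$, and let $E$ be the pullback of $h^*TX$ under the first projection. There are an invariant affine open neighborhood $M$ of $\Gamma$ and an invariant section $s$ of $E|_M$, with zero scheme $\Gamma$, such that $ds(v,w)=w-dh(v)$ along $\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be the ideal of $\Gamma$. The map $(v,w)\mapsto w-dh(v)$ identifies the normal bundle of $\Gamma$ with $E|_\Gamma$. It gives an invariant surjection $E^*\to\mathcal I/\mathcal I^2$. Since $E^*$ is projective, the map $\Hom(E^*,\mathcal I)^G\to\Hom(E^*,\mathcal I/\mathcal I^2)^G$ is onto, and we take for $s$ a lift. By Nakayama's lemma, the zero scheme of $s$ is the disjoint union of $\Gamma$ and another closed invariant subscheme. We remove the latter by inverting an invariant function.
\end{proof}

\begin{theorem}\label{sufficient}
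If $\Lambda_h$ is unstable, then the integral identity holds along $h$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{defect} to the smooth projection $M\times\A^r\to X\times\A^r$ and to the section $s$ of Lemma \ref{graph}, with $Y=(M\git G)\times\A^r$. The zero scheme is $C\times\A^r$. The relative tangent bundle is the pullback of $TC$, on which $ds=-dh$. So $\Lambda=\Lambda_h\times\A^r$, and $\P(\Lambda)^{\sst}$ is empty. Hence $\delta(C\times\A^r)=0$.

The morphism $C\git G\to M\git G$ is a closed immersion. Its direct image is injective and commutes with $\Psi_f$, so this vanishing is the identity \eqref{II}.
\end{proof}

\subsection{Necessity of the criterion}
Now let $h$ be a closed immersion, with normal bundle $N$. We need an equivariant tubular neighborhood, in the spirit of Luna's slice theorem.

\begin{lemma}\label{tube}
There are an affine $G$-variety $X'$ containing $C$, an invariant function $\varphi$ on $X'$, and equivariant \'etale morphisms $\epsilon\colon X'\to X$ and $\nu\colon X'\to N$ with the following properties. On $C$, the map $\epsilon$ is $h$ and the map $\nu$ is the zero section. Moreover $\epsilon^{-1}(C)=C$, and $(\epsilon,\varphi)\colon X'\to X\times\A^1$ is finite.
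\end{lemma}

\begin{proof}
Choose an equivariant splitting $TX|_C=TC\oplus N$, and write the section of Lemma \ref{graph} as $s=(s_1,s_2)$. The zero scheme of $s_1$ is smooth along $\Gamma$. Its tangent space consists of the pairs $(v,w)$ such that $v$ is the $TC$-component of $w$. Hence the morphisms $\epsilon(c,x)=x$ and $\nu(c,x)=(c,s_2(c,x))$ on this scheme are \'etale along $\Gamma$. Let $X''$ be an invariant affine neighborhood of $\Gamma$ on which both are \'etale.

Let $\bar\epsilon\colon\overline X\to X$ be the normalization of $X$ in $X''$. It is finite and equivariant, and $X''$ is open in $\overline X$ by Zariski's main theorem. The set $\Gamma$ is closed in $\overline X$, since it is proper over $X$. It is open in $\bar\epsilon^{-1}(C)$, since $\epsilon$ is \'etale. So there is an invariant function $\psi$ on $\overline X$ which equals $1$ on $\Gamma$ and vanishes on $\overline X\setminus X''$ and on $\bar\epsilon^{-1}(C)\setminus\Gamma$. Take $X'=\{\psi\neq0\}$ and $\varphi=1/\psi$, and identify $\Gamma$ with $C$. The function $\varphi$ embeds $X'$ as a closed subvariety of $\overline X\times\A^1$, so $(\epsilon,\varphi)$ is finite.
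\end{proof}

\begin{theorem}\label{necessary}
Let $h$ be a closed immersion whose conormal bundle is not unstable. Then \eqref{II} fails for $r=2$, for a coordinate function $f$ of $\A^2$ and for some equivariant class $a$.
\end{theorem}

\begin{proof}
By hypothesis there is a nonzero invariant function on $N^*$ which is homogeneous of positive degree along the fibers. Let $Z\subseteq N^*$ be the locus where it equals $1$. This is a nonempty closed invariant subvariety disjoint from the zero section. Let $\overline Z$ be its closure in the bundle of lines $[\xi:u]$ in $N^*\oplus\mathcal O_C$. Then $\overline Z$ is proper over $C$, we have $\xi\neq0$ everywhere on $\overline Z$, and $Z$ is the open subset $u\neq0$.

Regard the variety $X'$ of Lemma \ref{tube} as a $C$-variety through $\nu$, and put
$$Q:=\{(x,[\xi:u],t)\in X'\times_C\overline Z\times\A^1\mid \xi(\nu(x))=ut\},\qquad Q^\circ:=Q\cap\{u\neq0\}.$$
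Since $\xi\neq0$, the equation defines a family of affine hyperplanes in the fibers of $N$. As $\nu$ is \'etale, the projection $Q\to\overline Z\times\A^1$ is smooth. The preimage of $Z\times\A^1$ is $Q^\circ$, so (P2) and (P3) give
$$\Psi_t([Q^\circ\to Q])=[Q^\circ\cap\{t=0\}\to Q].$$
The morphism $(\epsilon,\varphi,t)\colon Q\to X\times\A^2$ is proper and equivariant. We take $f=t$ and $a=[Q^\circ\to X\times\A^2]$. By (P1),
$$\Psi_f(a)=[Q^\circ\cap\{t=0\}\to X\times\A^2].$$

A point of $Q^\circ$ lies over $C\times\A^2$ exactly when $x\in C$. Then $\nu(x)=0$, which forces $t=0$. So the part of $Q^\circ$ over $C\times\A^2$ is a copy of $Z$ on which $f$ vanishes. It follows that the right hand side of \eqref{II} is zero, while the left hand side is the class of $Z$. This class is nonzero: after pushing it to a point and forgetting the action, it has a nonzero virtual Poincar\'e polynomial.
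\end{proof}

\begin{remark}\label{classes}
The converse needs classes other than the constant one. Let $\Gm$ act on $X=\A^2$ by homotheties, and let $C=\{y=0\}$. The invariant functions on $X\times\A^r$ come from $\A^r$, so \eqref{II} holds for $a=[X\times\A^r]$. For the family of lines $a=[\{y=tx\}]$ and $f=t$, the two sides at $t=0$ are $\L$ and $1$.
\end{remark}

\begin{remark}\label{nonreductive}
Let $G$ be a linear algebraic group with unipotent radical $U\neq1$. Then Theorem \ref{sufficient} fails for $G$, already with $h=\mathrm{id}$ and a finitely generated ring of invariants.

Indeed, write $G':=G/[U,U]=L\ltimes\mathbb G_a^n$ with $n\geq1$. Embed $\mathbb G_a^n$ in $(\SL_2)^n$ as the unitriangular subgroup, and put $X=G'\times^{\mathbb G_a^n}(\SL_2)^n\cong L\times(\SL_2)^n$. Then $X\git G=\A^{2n}$, and $\pi$ is a Zariski locally trivial $G'$-bundle over its image $(\A^2\setminus\{0\})^n$. Let $\ell$ be a general line through the origin, let $f$ be a linear form which is nonzero on $\ell$, and let $a=[\pi^{-1}(\ell)]$. At the origin the left hand side of \eqref{II} is $0$, and the right hand side is $[G']\neq0$ by (P1) and (P3).
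\end{remark}

\section{Proof of the integral identity for reductive groups}

\subsection{Regular and formal functions}
Let $V=V_1\oplus V_2\oplus V_3$ be a direct sum of representations of $G$, with $V_3$ trivial, and assume \eqref{hyp}. In particular $k[V_1]^G=k$. The ring $k[[V]]^G$ is the completion of $k[V]^G$ at the origin. Put
$$\widehat Y:=\Spec k[[V]]^G,\qquad \widehat V:=V\times_{V\git G}\widehat Y.$$
The morphism $\widehat V\to V$ is regular, so $\widehat V$ is a regular scheme. The projection $\widehat V\to\widehat Y$ is a good quotient, and its closed fiber contains $V_1$.

An invariant formal series $f$ is a function on $\widehat V$, so it has nearby cycles $\mathscr S_f=\Psi_f([\widehat V])$. By (P2), their restriction to $V_1$ is the usual one when $f$ is a polynomial. In general it is computed by \eqref{snc} from a resolution of $f$ over $k[V_1][[V_2\oplus V_3]]$, the completion of $\widehat V$ along $V_1$, as in \cite{KS} and \cite{Ng}. Likewise, $\mathscr S_{\tilde f,0}$ is computed on $\widehat V_3:=\Spec k[[V_3]]$.

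\begin{theorem}\label{linear}
Assume that $k[V_1\oplus V_2^*]^G=k$. For every $f\in k[[V]]^G$ with $f(0)=0$, we have
$$\int_{V_1}\mathscr S_f=\L^{d_1}\mathscr S_{\tilde f,0}\quad\text{in }\mathscr M_k^{\hat\mu}.$$
\end{theorem}

\begin{proof}
In Section \ref{setting} take $M=X=\widehat V$, $Y=\widehat Y$ and $a=[\widehat V]$. Let $E$ be the constant bundle with fiber $V_2$, and let $s$ be the projection to $V_2$. Since $k[V_1]^G=k$, the morphism $V_1\times V_3\to V\git G$ is the projection to $V_3$ followed by a closed immersion. Hence the zero scheme of $s$ is $C=V_1\times\widehat V_3$, and it maps to $\widehat Y$ through the closed subscheme $\widehat V_3$.

We have $\Lambda=C\times V_2^*$. By hypothesis, an invariant polynomial on $V\oplus V_2^*$ which is homogeneous of positive degree on $V_2^*$ vanishes on $V_1\oplus V_3\oplus V_2^*$. Invariants commute with the flat base change $\widehat Y\to V\git G$, so $\P(\Lambda)^{\sst}$ is empty. Theorem \ref{defect} and (P1) now give
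$$\int_{C/\widehat Y}\mathscr S_f=\Psi_f([C\to\widehat Y])=\L^{d_1}\Psi_f([\widehat V_3\to\widehat Y])=\L^{d_1}\int_{\widehat V_3/\widehat Y}\mathscr S_{\tilde f}.$$
Restricting to the closed point of $\widehat Y$ gives the theorem.
\end{proof}

\subsection{An example}\label{example}
We end by showing that Theorem \ref{linear} covers functions to which the identity for linear $\Gm$-actions does not apply. Consider the space of diagrams of linear maps
$$k\xrightarrow{u_1}k^2\xrightarrow{u_2}k^3\xleftarrow{u_3}k^6\xrightarrow{u_4}k^7\xleftarrow{u_5}k^3\xleftarrow{u_6}k^2,$$
and let $G$ be the product of the special linear groups of the seven vertices. Let $V_1$ be the space of pairs $(u_1,u_3)$, of dimension $20$, and let $V_2$ be the space of the other four maps.

Let us check \eqref{hyp}. The representation $V_1\oplus V_2^*$ is the space of diagrams
$$k\to k^2\leftarrow k^3\leftarrow k^6\leftarrow k^7\to k^3\to k^2.$$
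Apply the Cauchy formula $k[\Hom(A,B)]=\bigoplus_\mu S_\mu A\otimes S_\mu B^*$ to each arrow, and take invariants at all vertices except $k^7$. The arrows to the left of $k^7$ give $\SL_7$-modules whose highest weights are combinations of the fundamental weights $\omega_1,\omega_2,\omega_3,\omega_6$. The arrows to the right give combinations of $\omega_2,\omega_3$, whose duals are combinations of $\omega_4,\omega_5$. An $\SL_7$-invariant can therefore only come from the trivial module on both sides. On each side this module occurs only in degree $0$, so \eqref{hyp} holds.

The two determinants of size $10$
$$\Delta_1=\det\begin{pmatrix}u_2u_1&u_3&0\\0&u_4&u_5\end{pmatrix},\qquad
\Delta_2=\det\begin{pmatrix}u_2&u_3&0\\0&u_4&u_5u_6\end{pmatrix}$$
are nonzero $G$-invariants on $V_1\oplus V_2$. Their multidegrees are $\alpha_1=(1,1,2,4,3,0)$ and $\alpha_2=(0,2,1,5,2,2)$. Let $g$ be a polynomial on $V_3$ with $g(0)=0$, and put $f=\Delta_1+\Delta_2+g$. Theorem \ref{linear} gives
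$$\int_{V_1}\mathscr S_f=\L^{20}\mathscr S_{g,0}.$$

Let $K\subseteq\GL(V_1)\times\GL(V_2)$ be the stabilizer of $f$ over $\bar k$. It fixes $\Delta_1$ and $\Delta_2$, because they have different total degrees. Suppose that a nontrivial cocharacter of $K$ has weights $\geq0$ on $V_1$ and $\leq0$ on $V_2$. Conjugate it into a Levi subgroup of $K^\circ$ containing the image of $G$, and take the sum of its Weyl conjugates. The result is central in this Levi subgroup and satisfies the same sign conditions. It is nontrivial, because it pairs positively with $\det_{V_1}/\det_{V_2}$.

By Schur's lemma it scales each $u_i$ with some weight $w_i$, where $w_1,w_3\geq0$ and the other $w_i$ are $\leq0$. The nonzero vector $(w_i)$ is orthogonal to $\alpha_1$ and $\alpha_2$. But it pairs positively with
$$3\alpha_1-5\alpha_2=(3,-7,1,-13,-1,-10),$$
a contradiction. So no such cocharacter exists.

\end{document}
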